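\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\C{\mathcal{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\tO{\widetilde{O}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Existence of three-dimensional symmetric designs]{The existence of dense three-dimensional symmetric designs of propriety~3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\C^3_3(v,k,\lambda)$-cube is a binary $v\times v\times v$ array with $k$ ones in every layer and $\lambda$ common ones in any two parallel layers. Bahmanian, Kr\v{c}adinac, Reli\'c, and Suda proved a lower bound on $\lambda$ and built families of such cubes from symmetric designs, Hadamard matrices, and related objects. We show that for all large $v$, and all $k$ not too close to $0$ or $v^2$, their bound is attained after rounding up, and so is every larger integer in a long interval. Thus a positive proportion of all pairs $(k,\lambda)$ occurs for every large order. In particular, three-dimensional Hadamard matrices exist for all sufficiently large even orders. We also prove an upper bound on $\lambda$, which shows that the length of the interval has the right order of magnitude at every fixed density.
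\end{abstract}

\maketitle

\section{Introduction}

Higher-dimensional versions of symmetric designs \cite{BKRS,KP,KPT25} and of Hadamard matrices \cite{BS,BS22,KPT23,Sh,YNX} have so far been obtained by algebraic and recursive constructions, or by computer. We use probabilistic methods to approach the following problem of Bahmanian, Kr\v{c}adinac, Reli\'c, and Suda \cite[Problem~1.1]{BKRS}.

\begin{problem}\label{prob}
Given $v$ and $k$, for which $\lambda$ is there a $\C^3_3(v,k,\lambda)$-cube?
\end{problem}

We begin with the definitions. A \emph{layer} of a $v\times v\times v$ array is obtained by fixing one coordinate, and a \emph{line} by fixing two. A \emph{three-dimensional symmetric design of propriety~$3$}, or \emph{$\C^3_3(v,k,\lambda)$-cube}, is such an array over $\{0,1\}$ in which all layers have sum $k$ and distinct parallel layers have scalar product $\lambda$. Exchanging zeros and ones gives a $\C^3_3(v,v^2-k,v^2-2k+\lambda)$-cube. Let $r$ be the remainder of $k$ modulo $v$. By \cite[Propositions~2.1 and~2.2]{BKRS}, a cube can exist only if
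\begin{equation}\label{lower}
\lambda v(v-1)\ge k(k-v)+r(v-r).
\end{equation}
The main theorem of \cite{BKRS}, Theorem~1.2 there, constructs cubes from a symmetric design, a doubly regular tournament, a Hadamard matrix of square order, or a symmetric association scheme on triples. In each case the parameters are dictated by the given object, whose existence is a hypothesis.

A \emph{three-dimensional Hadamard matrix} of order $v$, introduced by Shlichta \cite{Sh}, is a $v\times v\times v$ array over $\{1,-1\}$ whose parallel layers are orthogonal. An order $v>1$ must be even. Examples are known for the orders of ordinary Hadamard matrices and for $v=2\cdot3^s$ \cite{YNX}, for $v-1$ an odd prime power \cite{KPT23}, and for the orders of conference matrices \cite{BS}. The order $22$ was settled only recently \cite{BS22}. As far as we know, existence for all large even orders has remained open.

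The paper has the following plan. Section~\ref{sec2} adds an upper bound on $\lambda$ to \eqref{lower} and fixes notation. In Section~\ref{sec3} we construct a system of switchings that turns an approximate design into an exact one. Section~\ref{sec4} provides real cyclic arrays that serve as starting points. In Section~\ref{sec5} we round them to approximate designs and obtain the main result.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there are $c>0$ and $v_0$ with the following property. Let $v\ge v_0$, $k$, and $\lambda$ be integers such that $k_*:=\min(k,v^2-k)\ge v^{2-c}$ and
\begin{equation}\label{range}
\lambda v^2\le k^2+(w-\varepsilon)k_*^2,\qquad\text{where } w=\begin{cases}1/4&\text{if $v$ is prime},\\ 1/18&\text{otherwise}.\end{cases}
\end{equation}
Then a $\C^3_3(v,k,\lambda)$-cube exists if and only if \eqref{lower} holds.
\end{theorem}

So the least possible $\lambda$ is determined exactly for these $v$ and $k$, there are no divisibility conditions in the range \eqref{range}, and the number of pairs $(k,\lambda)$ occurring for a given $v$ is $\Theta(v^4)$. For $k\sim v^2/2$, the theorem covers asymptotically one sixth of the values of $\lambda$ allowed by Proposition~\ref{bounds}, and three quarters of them if $v$ is prime. It also removes the hypotheses from parts (ii)--(iv) of \cite[Theorem~1.2]{BKRS} for large orders, and from the dense case of the first family in part~(i).

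\begin{corollary}\label{cor}
There is $c>0$ such that the following hold for all sufficiently large $v$, $t$, and $h$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\lambda'(v-1)=k'(k'-1)$ and $v^{1-c}\le k'\le v-v^{1-c}$, then there is a $\C^3_3(v,vk',v\lambda')$-cube.
\item There are cubes in $\C^3_3\big(4t-1,(2t-1)(4t+3),(2t-1)(2t+3)\big)$ and in $\C^3_3\big(4t-1,2(4t^2-5t+2),4(t-1)^2\big)$.
\item If $h$ is even, there are cubes in $\C^3_3\big(h^3,h^4(h^2-1)/2,h^4(h^2-2)/4\big)$ and in $\C^3_3\big(h^3,h^3(h^3-1)/2,h^3(h^3-2)/4\big)$.
\item If $v$ is even, there is a three-dimensional Hadamard matrix of order $v$.
\end{enumerate}
\end{corollary}

Part (i) includes parameters for which no symmetric design exists. An example is $(v,k',\lambda')=(9s-2,3s,s)$ with $s$ even and $2s$ not a square, which the Bruck--Ryser--Chowla theorem excludes.

The proof follows the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}, brought to designs by Keevash \cite{Ke} and, in iterative form, by Glock, K\"uhn, Lo, and Osthus \cite{GKLO}. Our switchings are the octahedra of Graver and Jurkat \cite{GJ} and Wilson \cite{Wi}. The theorems of \cite{Ke,GKLO} concern blocks of bounded size. Fourier analysis can handle large blocks \cite{KLP}, and it counts partial Hadamard matrices with $v$ rows once the number of columns is of order $v^3$ \cite{Da}. Here there are only $v^2$ columns, and three directions have to be balanced at once. Other borrowed ideas are credited where they are used.

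\section{Necessary conditions and notation}\label{sec2}

Arrays are real functions on the set $\Z_v^3$ of \emph{cells}. A line has \emph{direction} $i$ if its $i$th coordinate varies. Let $B_\ell\in\R^v$ be the restriction of an array $B$ to a line $\ell$, and let $s_\ell$ be its sum. The Gram matrix of the layers perpendicular to direction $i$ satisfies
\begin{equation}\label{gram}
G_i(B)=\sum_\ell B_\ell B_\ell^\top,\qquad G_i(B)\one=\sum_\ell s_\ell B_\ell,
\end{equation}
with sums over the lines of direction $i$. A binary array $A$ is a $\C^3_3(v,k,\lambda)$-cube exactly when $G_1(A)$, $G_2(A)$, and $G_3(A)$ all equal $G:=(k-\lambda)I+\lambda J$.

\begin{proposition}\label{bounds}
If a $\C^3_3(v,k,\lambda)$-cube exists, then
\[ k(k-v)+r(v-r)\le\lambda v(v-1)\le\tfrac13k(v^2-3v+2k). \]
In particular, $\lambda v^2\le k^2+\frac13k(v^2-k)$.
\end{proposition}

\begin{proof}
By \eqref{gram}, the line sums in one direction satisfy $\sum s_\ell^2=vk+\lambda v(v-1)$. They are $v^2$ integers with sum $vk$, so $\sum s_\ell^2\ge k^2+r(v-r)$. This is the lower bound of \cite{BKRS}. Now subtract $k/v^2$ from all entries. The resulting array has squared norm $vk-k^2/v$. Its averages along the three directions are orthogonal projections of it, each of squared norm $k+\lambda(v-1)-k^2/v$. They are mutually orthogonal because all layer sums vanish. Bessel's inequality gives the upper bound, which can be rewritten as $\lambda v^2-k^2\le\frac{v-3}{3(v-1)}k(v^2-k)$.
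\end{proof}

Suppose that Theorem~\ref{main} fails for some $\varepsilon$. Then there is a sequence of triples $(v,k,\lambda)$ with $v\to\infty$ and $k_*=v^{2-o(1)}$ that satisfy \eqref{lower} and \eqref{range} but admit no cube. Both conditions are invariant under complementation, so we may assume $k\le v^2/2$. All asymptotic statements refer to this sequence, and we shall construct cubes for its large terms. Put
\[ p=k/v^2=v^{-o(1)},\qquad m=v^{1/200}. \]
We write $f\lesssim g$ or $f=\tO(g)$ if $|f|\le v^{o(1)}g$ uniformly. For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_\infty$ is the largest modulus of an entry. The standard basis of $\R^v$ is $(\delta_x)$, and $[\,\cdot\,]$ is the Iverson symbol.

An event holds \emph{with high probability} if it fails with probability $O(v^{-C})$ for every $C$. We use three standard inequalities; see \cite{BLM} and \cite{RV}.
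\begin{enumerate}[label=(C\arabic*)]
\item (Bernstein) Suppose that uniformly bounded random variables $\zeta_j$ can be split into $\tO(1)$ independent families. Then with high probability their sum differs from its mean by $\tO\big(1+(\sum\operatorname{Var}\zeta_j)^{1/2}\big)$. Here only the variables within a family need be independent.
\item (McDiarmid) Suppose that a function of independent variables changes by at most $b_j$ when the $j$th variable changes. Then with high probability it differs from its mean by $\tO(\|b\|_2)$.
\item (Hanson--Wright) Let $\zeta$ have independent, centred, uniformly bounded coordinates, or be centred Gaussian with covariance of norm at most $1$. Then with probability at least $1-2e^{-u}$, the form $\zeta^\top S\zeta$ differs from its mean by $O(\|S\|_F\sqrt u+\|S\|u)$.
\end{enumerate}

An array is \emph{cyclic} if it is invariant under translation by $(1,1,1)$. The word \emph{orbit} always refers to this translation. The map $(x,y,z)\mapsto(y-z,z-x,x-y)$ identifies the orbits of cells with the \emph{points} of
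\[ \Omega=\{(a_1,a_2,a_3)\in\Z_v^3\mid a_1+a_2+a_3=0\}. \]
It takes each line of direction $i$ bijectively to a set $\{a_i=a\}$. We call this set a \emph{line of $\Omega$}, and we call $a$ the \emph{label} of both lines. Two lines of $\Omega$ of different directions meet in exactly one point.

Let $B$ be cyclic. For a line $\ell$ of $\Omega$ and a character $\chi$ of $\Z_v$, let $\widehat B_\ell(\chi)=\sum_gB_\ell(g)\chi(g)$, computed on a fixed line of the cube above $\ell$. The matrix $G_i(B)$ is circulant, and its eigenvalue at $\chi$ is
\begin{equation}\label{eig}
\sum_\ell|\widehat B_\ell(\chi)|^2,
\end{equation}
summed over the $v$ lines of $\Omega$ of direction $i$. For a symmetric circulant matrix $E$, let $\osc E$ be the largest difference between two of its eigenvalues at nontrivial characters. This seminorm vanishes on $I$ and $J$. If $E$ has zero diagonal and row sums $s$, then its trace is zero, so
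\begin{equation}\label{osc}
\|E\|\le\osc E+|s|.
\end{equation}

\section{Switchings}\label{sec3}

\subsection{Decomposing the error}

Let $H_0$ be the set of powers $1,2,4,\ldots$ not exceeding $v/8$. Let $H$ be the set of nonzero numbers $|h\pm h'|$ with $h,h'\in H_0\cup\{0\}$. An \emph{edge} is a set $P=\{x,x+h\}\subseteq\Z_v$ with \emph{base} $x$ and \emph{length} $h\in H$, and we put $d_P=\delta_x-\delta_{x+h}$. The \emph{distance} of two edges is the cyclic distance of their bases. A \emph{coefficient matrix} is a real symmetric matrix $C$, indexed by the edges, that vanishes on all pairs of intersecting edges. Put
\[ \partial C=\sum_{P,Q}C(P,Q)\,d_Pd_Q^\top. \]
This matrix is \emph{balanced}, by which we mean symmetric with zero diagonal and zero row sums.

\begin{lemma}\label{route}
Let $E$ be a balanced matrix. Then $E=\partial C$ for a coefficient matrix with $\|C\|\lesssim\|E\|$. If $E$ is integral, then also $E=\partial C$ for an integral coefficient matrix with $\|C\|_\infty\lesssim\|E\|_\infty+1$.
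\end{lemma}

\begin{proof}
Let $M$ be the matrix whose columns are the $d_P$ with $P$ of length in $H_0$. Write each $h\in\{0,\ldots,v-1\}$ as an ordered sum of elements of $H_0$, each used at most $16$ times. This defines a walk from $x$ to $x+h$ for every $x$. Let $K\delta_x$ be the average over $h$ of the incidence vectors of these walks. Then $MKf=f$ whenever $f$ has sum zero. The nonnegative matrix $K$ has row sums at most $16$ and column sums $O(\log v)$, so $\|K\|\lesssim1$. We first find $W$ with
\begin{equation}\label{WW}
E=M(W+W^\top)M^\top.
\end{equation}
For the first claim take $W=KEK^\top/2$.

For the second, note that the odd entries of $E$ form a graph with even degrees. Rounding $E/2$ along an Eulerian orientation gives an integral $E_0$ with zero row and column sums and $E=E_0+E_0^\top$. If $f$ is integral with sum zero, then by the integrality of network flows the entries of $Kf$ can be rounded up or down without changing the image under $M$. Apply this to the sum of the first $j$ columns of $E_0$ and call the result $f_j$, so that $f_0=f_v=0$. The matrix $E_1$ with columns $f_j-f_{j-1}$ has zero row sums, entries of modulus at most $16\|E_0\|_\infty+2$, and $ME_1=E_0$. Applying $K$ and rounding in each row of $E_1$ gives an integral $W$ with $E_1=WM^\top$. It satisfies \eqref{WW} and $\|W\|_\infty=O(\|E\|_\infty+1)$.

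It remains to remove the intersecting pairs from \eqref{WW}. Write
\[ \langle a,b\,|\,c,d\rangle=(\delta_a-\delta_b)(\delta_c-\delta_d)^\top+(\delta_c-\delta_d)(\delta_a-\delta_b)^\top. \]
For a repeated edge $\{a,b\}$ with base $a$, use $\langle a,b\,|\,a,b\rangle=\langle a,b\,|\,a,c\rangle+\langle b,a\,|\,b,c\rangle$, where $c$ is the midpoint of the edge, or $c=a+2$ if $b=a+1$. Now all offending terms are multiples of $\langle a,b\,|\,a,c\rangle$ with $b\ne c$ and lengths in $H_0$. By symmetry we may assume $c\ne a+1$, and then
\[ \langle a,b\,|\,a,c\rangle=\langle a,a+1\,|\,a,a+2\rangle+\langle a+1,b\,|\,a,c\rangle+\langle a,a+1\,|\,a+2,c\rangle. \]
Each of the last two terms is zero or belongs to two disjoint edges. The first term is the only one left with a nonzero entry at $(a,a)$, so its total coefficient is zero. We have altered $\tO(1)$ entries in each row of the matrix of coefficients, each by $\tO(\|W\|_\infty)$. Both bounds follow.
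\end{proof}

\subsection{Frames}

A \emph{bundle} of direction $3$ is a set $X\times Y\times\Z_v$, where $X$ and $Y$ are edges of different lengths. Its \emph{base line} passes through the bases of $X$ and $Y$, and its \emph{sections} are the sets $X\times Y\times\{z\}$. The \emph{alternating sum} of an array $B$ on the bundle is the vector $z\mapsto\sum_{x,y}d_X(x)d_Y(y)B(x,y,z)$. The other directions are treated by shifting the coordinates cyclically. The four lines of a bundle have distinct labels, so the $v$ bundles in an orbit are disjoint.

A \emph{box} is a product of three edges of distinct lengths, called its \emph{sides}. Its \emph{corner} is the triple of their bases. Replacing one side by $\Z_v$ gives one of its three bundles.

For $1\le T\le v/4$, the \emph{window} $\W_T\subseteq\Omega$ is defined by $0\le a_2\le v/4$ and $0\le a_1-a_2<T$. It has between $vT/4$ and $vT$ points, and any two of them on a common line are at distance less than $T$. Put
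\[ T_b=m^{28},\qquad T_c=m^{62},\qquad T_d=1. \]
We use the \emph{colours} $a_{24},a_{25},\ldots,a_{200}$, $b_1,b_2,b_3$, $c$, and $d_1,d_2,d_3$. Fix a set $Z\subseteq\Z_v$ of size $\lfloor v^{2/5}\rfloor$. A \emph{frame} is the outcome of the following experiment, in which all choices are made once for each orbit, independently.
\begin{enumerate}[label=(F\arabic*)]
\item Choose each orbit of bundles with probability $1/m$ and give it a uniformly random colour. Discard every chosen orbit that shares a line with another chosen orbit or has a line with label in $Z$. The remaining bundles are the \emph{tubes}. A box whose three bundles are tubes of the same colour is a \emph{candidate} of that colour. A section of a tube is \emph{isolated} if it meets no other tube.
\item For a tube of direction $i$ and colour $b_i$, choose a uniformly random edge $Q$. For a tube of direction $i$ and colour $d_i$ whose base line meets $\W_1$, choose $Q$ uniformly among the edges with base at distance less than $T_c$ from the meeting point. If the two sections at $Q$ are isolated, then $Q$ is the \emph{anchor} of the tube. Other tubes have no anchor.
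\item A candidate of colour $a_j$ becomes a \emph{switch} with probability $pm^j/v$. A candidate of colour $b_i$, $c$, or $d_i$ becomes a switch with probability $p$, provided that its corner is in $\W_{T_b}$, $\W_{T_c}$, or $\W_{T_d}$, respectively. For $b_i$ and $d_i$ we also require that its tube of direction $i$ has an anchor.
\end{enumerate}
Parallel tubes are disjoint, and hence so are distinct candidates. Regard the sections of tubes as subsets of $\Omega$, and call their connected components under intersection \emph{clusters}. The six faces of a candidate form a cluster, and so does an isolated section.

For a fixed colour, let $N_i(P,Q)$ be the number of ordered pairs of distinct switches of that colour which share a tube of direction $i$ and have $i$th sides $P$ and $Q$. A switch of colour $b_i$ or $d_i$ has \emph{type} $(P,Q)$ if its $i$th side is $P$ and its tube of direction $i$ has anchor $Q$.

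\begin{lemma}\label{frame}
With probability $1-o(1)$ the frame is \emph{good}, meaning that the following hold for all $i$ and all disjoint edges $P$ and $Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every cluster has $O(1)$ sections.
\item For colour $a_j$ and $t=m^j$, each tube contains at most $t$ switches, and $m^{-5}t^2\lesssim N_i(P,Q)\le t^2$. Unless the difference of the bases lies in a fixed set of size $\tO(1)$, we have $N_i(P,Q)=\bar N+\tO(t^{3/2})$, where $\bar N\gtrsim m^{-5}t^2$ depends on $P$ and $Q$ only through their lengths.
\item For colour $c$, we have $N_i(P,Q)\gtrsim m^{-5}vT_c$ if $P$ and $Q$ are at distance less than $T_b$.
\item There are $\gtrsim m^{-3}T_b$ switches of colour $b_i$ and type $(P,Q)$. If $P$ and $Q$ are at distance less than $T_c$, there are $\gtrsim m^{-3}v/T_c$ switches of colour $d_i$ and type $(P,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
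(i) Two orbits of tubes of different directions share $16$ points of $\Omega$. Hence a connected family of $n\ge2$ sections of tubes involves at least $\sqrt n/4$ orbits. For fixed $n$ there are $\tO(v^2)$ connected families of $n$ sections of bundles. A cluster with at least $n$ sections therefore occurs with probability $\tO(v^2m^{-\sqrt n/4})$, which is $o(1)$ for $n=10^7$.

For the other parts take $i=3$, and let $T$ be the parameter of the window, with $T=v$ for the colours $a_j$. We define a number $U$ depending only on (F1). For $a_j$ and $c$, it counts the pairs $(X,Y)$ for which $X\times Y\times P$ and $X\times Y\times Q$ are candidates of the given colour, with corners in the window if there is one. For $b_3$ and $d_3$, we ask this of $X\times Y\times P$ only, and require that the two sections in $X\times Y\times Q$ be isolated.

Give $X$ and $Y$ two distinct lengths that are not differences of elements of $P\cup Q$. This is possible since $|H|\to\infty$. The five bundles of the two boxes then lie in orbits with no common line. At least $vT/5$ pairs of bases satisfy the window condition, and only $O(|Z|T)$ of them produce a label in $Z$. Any other pair is counted if its five bundles, or the three bundles of $X\times Y\times P$ for $b_3$ and $d_3$, are chosen with the right colour, and none of the $\tO(1)$ other orbits meeting the two boxes is chosen. So $\mathbb EU\gtrsim m^{-5}vT$ in the first case and $\mathbb EU\gtrsim m^{-3}vT$ in the second. Changing the choice at one of the $\tO(v)$ orbits changes $U$ by $\tO(T)$. By (C2), $U=\mathbb EU+\tO(\sqrt v\,T)$ with high probability.

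For $a_j$, outside a set of $\tO(1)$ differences of bases, the five bundles become tubes independently for all $X$ and $Y$. The probability then depends only on the lengths, except for the $\tO(v|Z|)$ pairs affected by $Z$. Thus $U$ is within $\tO(v^{3/2})$ of a number depending only on the lengths of $P$ and $Q$.

Now condition on (F1). Then $N_3(P,Q)$ is a sum of $U$ indicators of mean $(pt/v)^2$ for $a_j$, and of mean $p^2$ for $c$. Each orbit of candidates occurs in at most two of them. Also $U\le v^2/4$, and a tube contains at most $v/2$ candidates. So (C1) gives (ii) and (iii). In (iv), each pair counted by $U$ yields a switch of type $(P,Q)$ with probability $\gtrsim1/v$ for $b_3$, and $\gtrsim1/T_c$ for $d_3$. Different orbits of tubes of direction $3$ behave independently, and at most one tube in an orbit has anchor $Q$. So (C1) applies again.
\end{proof}

\subsection{From approximate to exact designs}

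An array $B$ \emph{fits} the frame if it equals $1/2$ on the switches, is binary on the other cells of the tubes, has alternating sum $d_Q$ on each tube with anchor $Q$, and has alternating sum zero on the other tubes. Let $o_1,o_2,o_3$ be the sides of a switch $o$. For signs $\sigma_o=\pm1$, which need not be constant on orbits, put
\[ B^\sigma=B+\tfrac12\sum_o\sigma_o\,d_{o_1}\otimes d_{o_2}\otimes d_{o_3}. \]
This array is binary on the tubes and has the same line sums as $B$. Since parallel tubes are disjoint, expanding the Gram matrix gives
\begin{equation}\label{expand}
G_i(B^\sigma)=G_i(B)+D_i+\partial\Phi_i+\partial\Psi_i,\qquad D_i=\sum_od_{o_i}d_{o_i}^\top.
\end{equation}
Here $\Phi_i(P,Q)$ is the sum of $\sigma_o\sigma_{o'}$ over the pairs counted by $N_i(P,Q)$, taken over all colours. The entry $\Psi_i(P,Q)$ is half the sum of the signs of the switches of colours $b_i$, $d_i$ and types $(P,Q)$, $(Q,P)$. The diagonal of $G_i(B)+D_i$ is that of $G_i(B^\sigma)$.

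We use the quadratic terms $\Phi_i$ to shrink an error and the linear terms $\Psi_i$ to cancel it exactly. The next lemma rounds a small Gaussian vector, in the manner of Charikar and Wirth \cite{CW}. We write $C[I]$ for the principal submatrix on a set $I$ of edges.

\begin{lemma}\label{signs}
Fix a colour, and suppose that $N_i(P,Q)\le N$ for all $i$, $P$, $Q$. Let $C_1,C_2,C_3$ be coefficient matrices with $C_i=0$ wherever $N_i=0$, and let $\rho_i=C_i/N_i$ entrywise, with $0/0=0$. Suppose that $\|\rho_i[I]\|\le m^{-1/2}$ whenever $I$ is the set of $i$th sides of the switches in a tube of this colour and of direction $i$. Then the switches of this colour can be given signs whose contribution $\Phi_i'$ to $\Phi_i$ satisfies
\[ \|(C_i+\Phi_i')[I]\|\lesssim\sqrt{N|I|}\qquad\text{for all $i$ and all sets $I$ of at most $N$ edges}. \]
\end{lemma}

\begin{proof}
Let $\Sigma_i(o,o')=\rho_i(o_i,o_i')$ if $o$ and $o'$ share a tube of direction $i$, and let it be $0$ otherwise. This matrix is block diagonal, with norm at most $m^{-1/2}$. So there is a centred Gaussian vector $\mu$ with covariance $3m^{-1/2}I-\Sigma_1-\Sigma_2-\Sigma_3$, and $\|\mu\|_\infty\le1$ with high probability. Distinct switches share at most one tube, so substituting $\mu$ for the signs gives $\mathbb E\Phi_i'=-C_i$. Given $\mu$, choose independent signs $\sigma_o$ with means $\mu_o$, and put $\zeta=\sigma-\mu$.

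Let $f$ be a unit vector supported on $I$. Then $f^\top\Phi_i'f=\sigma^\top S\sigma$, where $S(o,o')=f(o_i)f(o_i')$ for distinct switches in a common tube of direction $i$, and $S$ is zero elsewhere. We have $\|S\|\le1$ and $\|S\|_F^2\le N$. Put $u=|I|\log^2v$. Applying (C3) to $S$ and $S^2$, and then Hoeffding's inequality, shows that with probability $1-O(e^{-u})$,
\[ \|S\mu\|_2^2=O(N+u),\qquad |\mu^\top S\mu+f^\top C_if|+|\zeta^\top S\zeta|+|\zeta^\top S\mu|=O(\sqrt{Nu}+u). \]
Take a union bound over $i$, over $I$, and over a $\frac14$-net of at most $9^{|I|}$ unit vectors for each $I$. The norm of a symmetric matrix is at most twice the largest modulus of its quadratic form on such a net.
\end{proof}

\begin{proposition}\label{absorb}
Let $B$ fit a good frame and be binary outside the tubes. Suppose that each matrix $E_i=G_i(B)+D_i-G$ is balanced and has norm at most $v^{19/10}$. Then $B^\sigma$ is a $\C^3_3(v,k,\lambda)$-cube for some $\sigma$.
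\end{proposition}

\begin{proof}
\emph{Colours $a_j$.} Let $t=m^j$, let $C$ be a coefficient matrix, and let $|I|\le t$. We claim that
\begin{equation}\label{schur}
\|(C/N_i)[I]\|\lesssim m^{10}t^{-2}\|C[I]\|.
\end{equation}
Indeed, $1/\bar N$ is constant on each of $|H|^2$ blocks, so $\|(C/\bar N)[I]\|\lesssim m^5t^{-2}\|C[I]\|$. By Lemma~\ref{frame}(ii), $1/N_i-1/\bar N$ is $\tO(m^{10}t^{-5/2})$, apart from $\tO(1)$ entries in each row where it is $\tO(m^5t^{-2})$. Since the rows of $C[I]$ have $\ell^1$-norm at most $\sqrt t\,\|C[I]\|$, the claim follows.

By Lemma~\ref{route}, $E_i=\partial C_i$ with $\|C_i\|\lesssim v^2m^{-20}$. We apply Lemma~\ref{signs} with $N=t^2$ to the colours $a_{200},a_{199},\ldots,a_{24}$ in turn, each time replacing $C_i$ by $C_i+\Phi_i'$. For $j=200$ we have $t=v$, and the right side of \eqref{schur} is $\tO(m^{-10})$. For smaller $j$ the previous application gives $\|C_i[I]\|\lesssim mt^{3/2}$, and the right side is $\tO(m^{11}t^{-1/2})=\tO(m^{-1})$. So the lemma applies each time. At the end, taking $|I|=2$ shows that $\|C_i\|_\infty\lesssim m^{24}$.

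\emph{Colours $b_i$.} Give the switches of colours $b_i$ and $d_i$ provisional signs whose sum is $0$ or $1$ within each colour and type. The matrix $\partial C_i+\partial\Psi_i$ is balanced, with entries $\tO(m^{24})$. It is integral by \eqref{expand}, because $G_i(B^\sigma)$ and the remaining part of $\Phi_i$ are integral for any signs. By Lemma~\ref{route} it equals $\partial C_i'$ with $C_i'$ integral and $\|C_i'\|_\infty\lesssim m^{24}$. Reversing a switch of colour $b_i$ and type $(P,Q)$ changes $\Psi_i(P,Q)=\Psi_i(Q,P)$ by $\pm1$ and changes no other entry of $\Psi_1,\Psi_2,\Psi_3$. Each type has $\gtrsim m^{25}$ switches of either sign, so we can cancel $C_i'$ exactly. The error $G_i(B^\sigma)-G$ now consists only of the contributions to $\partial\Phi_i$ from the colours $b_1,b_2,b_3$ and $c$. The colours $d_1,d_2,d_3$ contribute nothing to $\Phi_i$, since each of their tubes contains at most one switch.

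\emph{Colour $c$.} Let $C_i''$ be the contribution of $b_1,b_2,b_3$ to $\Phi_i$. It is supported on pairs at distance less than $T_b$. Its rows have $\ell^1$-norm $O(vT_b^2)$, since $O(vT_b)$ of these switches have a given $i$th side and a tube contains $O(T_b)$ of them. By Lemma~\ref{frame}(iii), for colour $c$ we have
\[ \|C_i''/N_i\|\lesssim\frac{vT_b^2}{m^{-5}vT_c}=m^{-1}. \]
Apply Lemma~\ref{signs} with $N=vT_c$. The error becomes $\partial C_i'''$, where $C_i'''$ is integral, is supported on pairs at distance less than $T_c$, and has entries $\tO(\sqrt{vT_c})=\tO(m^{131})$.

\emph{Colours $d_i$.} For each such pair there are $\gtrsim m^{-3}v/T_c=m^{135}$ switches of colour $d_i$ of either sign. Reversing the required number of them cancels $C_i'''$ and creates no new error.
\end{proof}

\section{Cyclic templates}\label{sec4}

Cyclic cubes are the developments of difference sets of propriety~$3$ in $\Z_v$ \cite[Section~3]{BKRS}. We need only an approximate real analogue of them.

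\begin{definition}
A \emph{template of weight $w'$} is a cyclic array $F$ with entries in $[-1,1]$ such that
\begin{enumerate}[label=\textup{\arabic*.}]
\item every line with label $a$ has sum $vu(a)$, where $\sum_au(a)=0$ and $\sum_au(a)^2=w'v$;
\item $\widehat F_\ell(\chi)\lesssim\sqrt v$ for all lines $\ell$ and all $\chi\ne1$;
\item $\osc G_i(F)\le v^{19/10}$ for $i=1,2,3$.
\end{enumerate}
\end{definition}

Our first example takes the majority of three Legendre symbols. Their product is used in \cite{KPT23}, and a product of three entries of an incidence matrix in \cite[Section~4.1]{BKRS}.

\begin{lemma}\label{prime}
If $v$ is prime, there is a template of weight $1/4+o(1)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the Legendre symbol, and put
\[ F(a_1,a_2,a_3)=\tfrac12\big(\psi(a_1)+\psi(a_2)+\psi(a_3)-\psi(a_1a_2a_3)\big). \]
Then $|F|\le1$. Since $\sum_b\psi(b(a+b))=-1$ for $a\ne0$, we have $u(a)=\psi(a)(v+\psi(-1))/(2v)$. Condition~2 follows from the modulus of Gauss sums and Weil's bound $|\sum_b\psi(b(a+b))\chi(b)|\le2\sqrt v$ \cite{We}. Finally, $F(g\omega)=\psi(g)F(\omega)$ for all $g\ne0$ and $\omega\in\Omega$. Hence $G_i(F)$ is constant off the diagonal, and $\osc G_i(F)=0$.
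\end{proof}

For general $v$ we use a quadratic phase with a random correction, an idea from Kahane's work on flat polynomials \cite{Ka}.

\begin{lemma}\label{chirp}
For every large $v$ there is a template of weight $1/18+o(1)$.
\end{lemma}

\begin{proof}
Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. The sequence $e(y^2/4v)$ has period $2v$, and Gauss's formula gives $(1+\sqrt{-1})\sqrt v$ for its sum over a period. Denote this number by $\tau$. By the Kusmin--Landau inequality \cite[Theorem~2.1]{GK}, the sum over an interval at distance at least $T$ from $2v\Z$ is $O(v/T)$. So the sum over any interval of length at most $v$ is $O(\sqrt v)$. If both ends are at distance at least $v^{2/3}$ from $2v\Z$, then the sum is $\tau+O(v^{1/3})$ when the interval meets $2v\Z$, and $O(v^{1/3})$ otherwise.

Let $\phi$ be the average of the indicator functions of the intervals $j\le x\le v-j$ for $1\le j\le v^{5/6}$. Completing the square gives, for integers $|\xi|\le v/2$,
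\[ \sum_x\phi(x)\,e\Big(\frac{x^2}{4v}-\frac{x\xi}v\Big)=e(-\xi^2/v)\,\tau\,\phi(2\xi)+O(v^{1/3}), \]
because only a proportion $O(v^{-1/6})$ of the shifted intervals have an end near $2v\Z$. Thus $f(x)=\phi(x)\cos(\pi x^2/2v)$, for $0\le x<v$, has Fourier coefficients of modulus $\sqrt{v/2}\,\phi(2|\xi|)+O(v^{1/3})$.

There are $O(v^{5/6})$ frequencies $0<\xi<v/2$ with $\phi(2\xi)<1$. For each of them add to $\widehat f(\xi)$ a complex number perpendicular to it, of modulus $(v(1-\phi(2\xi)^2)/2)^{1/2}$ and with an independent random sign. Make the conjugate change at $-\xi$. Reset $\widehat f(0)$ to $0$ and, for even $v$, reset $\widehat f(v/2)$ to $\sqrt{v/2}$. By (C2), for some choice of signs every value of $f$ changes by $\tO(v^{-1/12})$. After scaling by a factor $\vartheta=1-o(1)$, we have a real $f$ with sum zero, $|f|\le1$, and $|\widehat f(\xi)|^2=\vartheta^2v/2+O(v^{5/6})$ for $\xi\ne0$.

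Put $F=(f(a_1)+f(a_2)+f(a_3))/3$. Then $u=f/3$, and Parseval's identity gives the weight. Each $\widehat F_\ell(\chi)$ with $\chi\ne1$ is a sum of two terms of modulus $|\widehat f(\chi)|/3$. Their relative phase is a constant times $\chi(\pm a)$, where $a$ is the label of $\ell$. So the cross terms cancel in \eqref{eig}, which equals $\frac29v|\widehat f(\chi)|^2$. Hence $\osc G_i(F)=O(v^{11/6})$.
\end{proof}

\section{Existence of three-dimensional symmetric designs}\label{sec5}

We now construct an array satisfying the hypotheses of Proposition~\ref{absorb}. It will be cyclic until the last step, which makes the row sums of its Gram matrices constant. Fix a template $F$ of weight $w'=w+o(1)$.

\subsection{Prescribing the line sums}

Take $Z$ to be a disjoint union $Z_0\cup Z_1\cup Z_2$, where $Z_0=\{0,2,-4\}$, $|Z_1|=O(v^{1/3})$, and $Z_1+Z_1+Z_1=\Z_v$. Such a set $Z_1$ is obtained by translating the set of numbers $xg^j$ with $0\le x<g=\lceil v^{1/3}\rceil$ and $0\le j\le2$.

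Carry out (F1). Call a line \emph{open} if it lies in no tube, and a point \emph{free} if its three lines are open. Let $V_i$ be the set of labels outside $Z$ of open lines of direction $i$. The sets $V_1,V_2,V_3$ are independent. Apart from $\tO(|Z|)$ exceptions, all labels have the same probability $\kappa\lesssim1/m$ of lying outside $V_i$. Put $\Delta=\sqrt{v/m}$. By (C1), every fixed $f\colon\Z_v\to\mathbb C$ with $|f|\le1$ satisfies, with high probability,
\begin{equation}\label{mask}
\sum_{a\in V_i}f(a)=(1-\kappa)\sum_{a\in\Z_v}f(a)+\tO(\Delta).
\end{equation}
In particular, only $\tO(v/m)$ labels lie outside $V_i$. Let $F'$ be equal to $F$ on the points with all $a_i\in V_i$, and zero elsewhere. Applying \eqref{mask} in two directions successively, we get
\begin{equation}\label{mask2}
\widehat{F'}_\ell(\chi)=(1-\kappa)^2\widehat F_\ell(\chi)+\tO(\Delta)
\end{equation}
for all $\chi$ and all lines of direction $i$ with label in $V_i$. In the same way, the indicator function $\Pi$ of the free points satisfies
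\begin{equation}\label{mask3}
\widehat\Pi_\ell(\chi)\lesssim\Delta\qquad\text{for all lines $\ell$ and all $\chi\ne1$}.
\end{equation}
We assume from now on that these estimates hold, together with \eqref{mask} for $1$, $u$, and $u^2$.

By \eqref{gram}, we would like the line sums on $\Omega$ to have sum $k$ and sum of squares $k+\lambda(v-1)$. Parity forbids this when $\lambda(v-1)$ is odd, so we put
\[ \iota=[\lambda(v-1)\text{ is odd}],\qquad S=k+\lambda(v-1)-\iota. \]
Let $q$ be an integer nearest to $k/v$, let $b=k-qv$, and let
\[ n=S-2qk+q^2v=S-k^2/v+b^2/v. \]
Then $n\equiv b\pmod2$. Since $r(v-r)=|b|(v-|b|)$, condition \eqref{lower} gives $n\ge|b|-\iota$, and hence $n\ge|b|$. Condition \eqref{range} gives $n\le(w-\varepsilon)p^2v^3+O(v^2)$. Therefore the numbers
\[ \Gamma=\Big(\frac n{(1-\kappa)w'v}\Big)^{1/2},\qquad\gamma=\frac\Gamma{(1-\kappa)^2pv} \]
satisfy $\gamma^2\le1-\varepsilon/w+o(1)$ and $\Gamma\le v$.

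\begin{lemma}\label{profile}
There are functions $s_1,s_2,s_3\colon\Z_v\to\Z$ such that $\sum_as_i(a)=k$, $\sum_as_i(a)^2=S$, and
\[ s_i(a)=q+[a\in V_i]\,\Gamma u(a)+\tO(\Delta). \]
They equal $q$ on $Z_0$ and on the labels of lines in tubes of the corresponding direction. Their \emph{moment} $\sum_i\sum_aa\,s_i(a)\in\Z_v$ is $0$, or else it is $v/2$ and all three functions are constant.
\end{lemma}

\begin{proof}
If $n=0$, take $s_i=q$. The moment is $3qv(v-1)/2$, which is $0$ or $v/2$ modulo $v$. Suppose that $n>0$. Choose $\varsigma=\pm1$ with $\varsigma b\ge0$, and put $b'=b-\varsigma$. Then $n-1\ge|b'|$ and $n-1\equiv b'\pmod2$.

Let $\bar u=\tO(\Delta/v)$ be the mean of $u$ on $V_i$. For $j=0,1,2,\ldots$, round the entries of $j(u-\bar u)+b'/|V_i|$ up or down to get an integral vector on $V_i$ with sum $b'$. For $j=0$ its squared norm is $|b'|$. Pass from each vector to the next by unit transfers between two coordinates, changing every coordinate monotonically. Stop just before the squared norm first exceeds $n-1$, and call the vector reached $\eta_i$. For some $j$, both $\eta_i$ and its successor have entries $j(u-\bar u)+O(1)$. Hence
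\[ \sqrt n=j\|u-\bar u\|_2+O(\sqrt v),\qquad\text{where }\|u-\bar u\|_2^2=(1-\kappa)w'v+\tO(\Delta)\text{ on }V_i. \]
It follows that $j=\Gamma+\tO(\Delta)$ and $\eta_i=\Gamma u+\tO(\Delta)$.

The deficit $n-1-\|\eta_i\|_2^2$ is even and nonnegative. It is $O(v)$, since that is the effect of one transfer. By the four-square theorem, half of it is a sum of $O(v^{1/3})$ squares $x^2$ with $0\le x\le v^{1/3}$. For each of these squares, give $\eta_i$ the values $x$ and $-x$ on two new elements of $Z_2$. Give it the value $\varsigma$ on one element $z_i\in Z_1$, and zero elsewhere. Then $s_i=q+\eta_i$ has the required sum and sum of squares. Finally, choose $z_1,z_2,z_3$ so that the moment is zero.
\end{proof}

\subsection{Constructing a fractional design}

Let $R$ take a real function on the free points to the vector of its sums on the open lines of $\Omega$. Its values lie in the space $\mathcal E$ of vectors that have the same total in each of the three directions.

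\begin{lemma}\label{additive}
The map $RR^\top$ is invertible on $\mathcal E$, and its inverse has norm $O(1/v)$ with respect to both $\ell^2$ and $\ell^\infty$.
\end{lemma}

\begin{proof}
Each open line has $v-o(v)$ free points. So on $\mathcal E$ the map agrees with $vI+\frac23J$, up to a matrix whose rows and columns have $\ell^1$-norm $o(v)$. The inverse of $vI+\frac23J$ has norm at most $2/v$ in both senses.
\end{proof}

\begin{lemma}\label{fractional}
There are a good frame and a cyclic array $B$ that fits it, with the following properties. The line sums of $B$ are given by $s_1,s_2,s_3$. At the free points its entries lie in $[\delta,1-\delta]$ for some $\delta=v^{-o(1)}$. Moreover, $\widehat B_\ell(\chi)\lesssim\sqrt v$ for $\chi\ne1$, and $\osc(G_i(B)+D_i)\lesssim v^2m^{-1/2}$.
\end{lemma}

\begin{proof}
Carry out (F2) and (F3), and put $1/2$ on the switches. Consider any other cluster, and let $\theta\le p$ be the probability, possibly zero, that it had in (F3) of becoming a switch. Fill it with ones with probability $(p-\theta/2)/(1-\theta)$, and otherwise with zeros. Put $p(1+\gamma F')$ on the free points. Given (F1) and (F2), the clusters are filled independently, and the array has mean $p(1+\gamma F')$ everywhere. By Lemma~\ref{frame}(i) and (C1), all its Fourier coefficients deviate from their means by $\tO(\Delta)$ on open lines and by $\tO(\sqrt v)$ on the others. Every section of a tube is constant, so all alternating sums vanish. We make three adjustments.

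First, consider a tube with anchor $\{z,z+h\}$. In the section at $z$, put $1$ on the base line and $0$ elsewhere. In the section at $z+h$, do the opposite. These sections are isolated, so the array now fits the frame. An open line is changed at $\tO(1)$ points by the colours $b_i$, by (C1). It is changed at $\tO(T_c)$ points by the colours $d_i$, whose anchor sections lie in $\tO(T_c)$ translates of $\W_1$. Note that $T_c\le\Delta$.

Second, the four lines of each tube have a common integral sum $q+\tO(\sqrt v)$. With high probability the tube has $\gtrsim v$ isolated constant sections of either value. Make the sum $q$ by complementing the required number of them, chosen uniformly among those of the right value and independently for each orbit. A given section is chosen with probability $\tO(v^{-1/2})$. An open line meets each of the $\tO(v/m)$ orbits in at most four points, so by (C1) it is changed at $\tO(\Delta)$ points. We now fix an outcome for which all these estimates hold and the frame is good.

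Third, by \eqref{mask2} and the choice of $\gamma$, the vector $y$ of prescribed minus actual sums on the open lines has entries $\tO(\Delta)$. It lies in $\mathcal E$, because the other lines have the right sums. Add $R^\top(RR^\top)^{-1}y$, whose entries are $\tO(\Delta/v)$, and call the result $B$.

The line sums are now correct. The claim on the entries holds because $p\le1/2$ and $\gamma$ is bounded away from $1$. For $\chi\ne1$ we have $\widehat B_\ell(\chi)\lesssim\sqrt v$ on all lines, and $\widehat B_\ell(\chi)=(\Gamma/v)\widehat F_\ell(\chi)+\tO(\Delta)$ on all but $\tO(v/m)$ of them. By \eqref{eig},
\[ \osc G_i(B)\lesssim\osc G_i(F)+v^{3/2}\Delta+v^2/m\lesssim v^2m^{-1/2}. \]
Finally, $D_i$ is circulant, and $\|D_i\|\lesssim v^2/m$ because a layer contains $\tO(v^2/m)$ cells of tubes.
\end{proof}

\subsection{Rounding}

The error in Lemma~\ref{fractional} is too large for Proposition~\ref{absorb}. We cancel it by correlating the rounding along lines.

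\begin{lemma}\label{round}
There is a cyclic array $A_1$, equal to $B$ on the tubes and binary elsewhere, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item its line sums are $s_i+\tO(v^{3/10})$;
\item $(\widehat{A_1})_\ell(\chi)\lesssim\sqrt v$ for $\chi\ne1$, and $\osc(G_i(A_1)+D_i)\lesssim v^{9/5}$;
\item for any set of at most four points on open lines of direction $i$, and any binary pattern on it, $\gtrsim v$ translates of the set in direction $i$ consist of free points and carry this pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtract multiples of $I$ and $J$ from $G_i(B)+D_i$ to make it balanced, and let $f_i$ be the row of the result with index $0$. By \eqref{osc} and Parseval's identity, $\|f_i\|_2\le\|\widehat{f_i}\|_\infty\lesssim v^2m^{-1/2}$. Let $\nu_i(g)$ be the number of free points that remain free when translated by $g$ in direction $i$. Then $\nu_i(g)=(1-o(1))v^2$, and $\nu_i$ is a row of $G_i(\Pi)$. If $\bar\nu_i$ is its mean, \eqref{mask3} gives $\|\nu_i-\bar\nu_i\|_2\lesssim v\Delta^2=v^2/m$. By the Cauchy--Schwarz inequality, the even function $\rho_i=-f_i/\nu_i$ satisfies
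\[ \|\widehat{\rho_i}\|_\infty\le\|\widehat{f_i}\|_\infty/\bar\nu_i+O(v^{-4})\,\|f_i\|_2\|\nu_i-\bar\nu_i\|_2\lesssim m^{-1/2}. \]

Consider the sum over $i$ of the operators on $\R^\Omega$ given by convolution with $\rho_i+\|\widehat{\rho_i}\|_\infty\delta_0$ in direction $i$. It is positive semidefinite, with norm $\tO(m^{-1/2})$. Let $\mu$ be the centred Gaussian vector on the free points whose covariance is the restriction of this operator. With high probability $\|\mu\|_\infty\le\delta/2$. For $g\ne0$, the expected entry of $G_i(B+\mu)$ at difference $g$ exceeds that of $G_i(B)$ by $\nu_i(g)\rho_i(g)=-f_i(g)$. Hence $\mathbb EG_i(B+\mu)+D_i$ is constant off the diagonal.

Round $B+\mu$ at the free points, independently and preserving expectations, to get a cyclic array $A_0$. This does not change the expected Gram matrices off the diagonal. For $\chi\ne1$, the eigenvalue \eqref{eig} is $\|\mathcal FB\|_2^2$ for a linear map $\mathcal F\colon\R^\Omega\to\mathbb C^v$ with $\mathcal F\mathcal F^*=vI$. Thus $\|\mathcal F^*\mathcal F\|_F=v^{3/2}$ and $\|\mathcal F^*\mathcal FB\|_2\lesssim v^{3/2}$. Apply (C3) to the quadratic term, and the Gaussian tail bound or (C2) to the linear term, first for $\mu$ and then for the rounding. With high probability,
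\[ \osc(G_i(A_0)+D_i)\lesssim v^{3/2}. \]
The same linear bounds show that $\zeta=A_0-B$ satisfies
\begin{equation}\label{linear}
\langle\zeta,f\rangle\lesssim\|f\|_2
\end{equation}
with high probability for each fixed $f$. In particular, $\widehat\zeta_\ell(\chi)\lesssim\sqrt v$. Also, $A_0$ has property (iii) by (C1). Indeed, all but $o(v)$ translates are free, each of these carries the pattern with probability at least $(\delta/2)^4$, and each meets $O(1)$ others.

Next we reduce the errors in the line sums. Let $L=R^\top(RR^\top)^{-1}R$. This is an orthogonal projection with $RL=R$, and $\|Lf\|_2=O(v^{-1/2}\|Rf\|_2)$ by Lemma~\ref{additive}. If $f$ is the indicator of a point, then $\|Rf\|_2^2=3$. If $f$ is a nontrivial character on the free points of a line, then $\|Rf\|_2^2\le2v+\tO(\Delta^2)$ by \eqref{mask3}. Applying \eqref{linear} to $Lf$ gives $\|L\zeta\|_\infty\lesssim v^{-1/2}$ and $(\widehat{L\zeta})_\ell(\chi)\lesssim1$ for $\chi\ne1$. Put $\theta=v^{-2/5}$ and
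\[ B'=B+(1-\theta)(\zeta-L\zeta)=(1-\theta)A_0+\theta B-(1-\theta)L\zeta. \]
This array has exactly the line sums of $B$. Since $\|L\zeta\|_\infty\le\theta\delta$, its entries lie in $[0,1]$ and are within $2\theta$ of those of $A_0$.

Round $B'$ independently at the free points to get $A_1$. By (C1), all Fourier coefficients of $A_1-B'$ on lines are $\tO(\sqrt{\theta v})=\tO(v^{3/10})$, which proves (i). The nontrivial coefficients of $A_1-A_0$ obey the same bound, so (ii) follows from \eqref{eig}. Finally, $A_1$ and $A_0$ differ at $\tO(v^{3/5})$ points of each line, so (iii) persists.
\end{proof}

\subsection{Completing the construction}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is contained in Proposition~\ref{bounds}. For sufficiency we modify $A_1$ outside the tubes. To \emph{flip} an entry is to exchange $0$ and $1$.

\emph{Step 1: reserving six lines.} This step is needed only if $\iota=1$, so that $v$ is even. The six lines through the cells $(0,0,0)$ and $(0,4,2)$ have labels in $Z_0$. They therefore give six distinct open lines of $\Omega$ with prescribed sum $q$. By Lemma~\ref{round}, applied with the character of order $2$, each has $q/2+\tO(\sqrt v)$ ones in its even positions, and likewise in its odd positions. Set the first cell to $1$ and the second to $0$, keeping the array cyclic. Then flip $\tO(\sqrt v)$ free points on each of the six lines, avoiding the other five, to achieve the following. All six have sum $q$. The number of ones in even positions is $\lfloor q/2\rfloor+1$ on the lines through the first cell, and $\lfloor q/2\rfloor$ on the lines through the second. Any other line is changed at $O(1)$ points. From now on these six lines do not count as open.

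\emph{Step 2: correcting the line sums.} Let $y_i$ be the vector of actual minus prescribed sums in direction $i$. These vectors are integral, are supported on open lines, have equal totals, and have entries $\tO(v^{3/10})$. We shall make $\tO(v^{13/10})$ moves, each flipping at most four points. Call a line \emph{heavy} if at least $v^{1/3}$ flips have been made on it in this step. There are never more than $\tO(v^{29/30})$ heavy lines.

Each move prescribes a pattern on some open lines of one direction, and may be translated in that direction. As long as every open line has received $O(v^{1/3})$ flips, Lemma~\ref{round}(iii) provides a translate which carries the pattern and whose lines in the other two directions are open and not heavy. We always use such a translate.

First make $y_1$ zero by flipping single points on the lines of direction $1$. Then $y_2$ has sum zero. Make it zero by repeatedly flipping a one on a line with a surplus and a zero on a line with a deficit, the two points lying on a common line of direction $1$. Now $y_3$ has sum zero. Write it, without cancellation, as a sum of \emph{dipoles} $\delta_a-\delta_{a'}$.

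Consider four points forming a rectangle in the coordinates $(a_1,a_2)$, with ones on one diagonal and zeros on the other. Flipping them preserves $y_1$ and $y_2$. With suitable side lengths, this move replaces a given dipole by any other translate of it that is supported on open lines. Two dipoles with differences $h$ and $h'$ can thus be merged. Choose $a$ so that the lines with labels $a+h$, $a$, and $a-h'$ are open and not heavy, and move the dipoles to $\delta_{a+h}-\delta_a$ and $\delta_a-\delta_{a-h'}$. Merge the original dipoles one at a time into a single running dipole, which may at times be zero.

Every line has error $O(v^{1/3})$ when the work on its direction begins, and the number of flips made on it to remove this error is of the same order. In any other role it is selected only when it is not heavy, and it then receives $O(1)$ flips. So every open line receives $O(v^{1/3})$ flips, as required.

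The line sums of an integral cyclic array have moment zero, since $a_1+a_2+a_3=0$ on $\Omega$. This applies to our array too, because giving all switches the sign $+1$ preserves its line sums. By Lemma~\ref{profile}, either the last dipole is zero, or it is $\delta_a-\delta_{a+v/2}$ and all $s_i$ are equal to $q$.

Call the resulting cyclic array $A_2$. Its layer sums are $k$, so $G_i(A_2)+D_i-G$ has zero diagonal. Its row sums are $O(1)$ by \eqref{gram}. Steps~1 and~2 change the Fourier coefficients by $\tO(\sqrt v)$ on six lines and by $O(v^{1/3})$ on the others. By Lemma~\ref{round}(ii), \eqref{eig}, and \eqref{osc},
\begin{equation}\label{final}
\|G_i(A_2)+D_i-G\|\lesssim v^{11/6}.
\end{equation}

\emph{Step 3: breaking the cyclic symmetry.} Suppose that the dipole $\delta_a-\delta_{a+v/2}$ remains. This is the obstruction that also rules out complete mappings of cyclic groups of even order \cite{HP}. As in Step~2, find cells $\{x,x+v/2\}\times\{y,y+v/2\}\times\{z\}$ on open lines, with $x-y=a$, which have ones on the two lines of direction $3$ with label $a$ and zeros on the other two. Flip the translates of these four cells by $(g,g,g)$ for $0\le g<v/2$ only. Every line of the cube now has sum $q$.

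Whether or not this was needed, the row sums of all three Gram matrices now equal $S$. If $\iota=1$, we must raise them by one. To do so, flip the cells $(g,g,g)$ and $(g,g+4,g+2)$ for all even $g$. This preserves the layer sums. Fix a direction, and let $A$ denote the array before the flips. Let $\ell$ and $\ell'$ be the lines in this direction through $(0,0,0)$ and $(0,4,2)$, on which these cells occupy even positions $z$ and $z'$. By \eqref{gram}, the flips for $g=0$ change the vector of row sums by
\[ A_{\ell'}-A_\ell+(q+1)\delta_{z'}-(q-1)\delta_z. \]
By Step~1, this vector has sum $1$ over the even positions and sum $1$ over the odd positions. The flips for different $g$ affect different lines, and the even translates of the vector add up to $\one$.

Let $A_3$ be the final array. It fits the frame and is binary outside the tubes. Its layer sums are $k$, and its Gram matrices have row sums $k+\lambda(v-1)$. Since $D_i\one=0$, the matrices $G_i(A_3)+D_i-G$ are balanced. Step~3 changes $O(1)$ cells in each layer, and hence changes each Gram matrix by $O(v)$ in norm. So \eqref{final} holds for $A_3$ as well, and Proposition~\ref{absorb} yields a $\C^3_3(v,k,\lambda)$-cube. This contradicts the choice of the sequence in Section~\ref{sec2}.
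\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\varepsilon=1/36$. In (i), equality holds in \eqref{lower} and $\lambda v^2\le k^2$. For the other parts, let $v$ denote the order, and write $k=(v^2-\alpha)/2$ and $\lambda=(v^2-2\alpha+\beta)/4$. Then $\lambda v^2-k^2=(\beta v^2-\alpha^2)/4$, and \eqref{lower} becomes
\[ \alpha^2+4r(v-r)\le v^3+\beta v(v-1). \]
So Theorem~\ref{main} applies for large $v$ whenever $k$ and $\lambda$ are integers, $\beta\in\{0,1\}$, and $|\alpha|\le v^{4/3}$. In (ii) we have $\alpha=\pm(12t-7)$ and $\beta=1$. In (iii) we have $\alpha\in\{h^4,h^3\}$ and $\beta=0$. For (iv) take $\alpha=\beta=0$. If $A$ is the resulting cube, then distinct parallel layers of $J-2A$ have scalar product $v^2-4k+4\lambda=0$.
\end{proof}

\section{Concluding remarks and research directions}

A Hadamard matrix of dimension and propriety $n$ gives one of dimension and propriety $n+1$ and the same order \cite[Theorem~6.1.8]{YNX}. Corollary~\ref{cor}(iv) therefore holds in every dimension $n\ge3$, for propriety $n$, with the same bound on the order. We have not computed this bound, and our proof would make it enormous.

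\begin{problem}
Construct three-dimensional Hadamard matrices of the finitely many remaining even orders.
\end{problem}

Theorem~\ref{main} settles the lower end of the range in Problem~\ref{prob} for dense cubes. At the upper end it leaves a gap. For $k\sim v^2/2$, the largest value of $(\lambda v^2-k^2)/k^2$ is at most $1/3+o(1)$, and we have shown only that it is at least $w-o(1)$.

\begin{problem}
For fixed $0<p\le1/2$ and $k\sim pv^2$, determine asymptotically the largest $\lambda$ for which a $\C^3_3(v,k,\lambda)$-cube exists.
\end{problem}

Our argument needs the density $k/v^2$ to be large compared with the density of the tubes. It does not reach sparse cubes, such as those obtained in \cite{BKRS} from projective planes and Steiner systems. A first case to consider is the following.

\begin{problem}
Is there a $\C^3_3(v,v(n+1),v)$-cube with $v=n^2+n+1$ for every large $n$, whether or not a projective plane of order $n$ exists?
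\end{problem}

\end{document}
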